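\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FE}[1]{(\mathrm F_{#1})}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Number of Twists Needed in Weil's Converse Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

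\begin{abstract}
Let $\nu$ be the least value of $\gcd(N,p^2)$ over the primes $p\mid N$. We show that the conductor up to which primitive twists are needed in Weil's converse theorem for $\Gamma_0(N)$ is $N/\nu+O(\sqrt N(\log N)^C)$, and that it exceeds $0.81\sqrt N$ for large $N$. For almost all squarefree levels we find its exact value.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $k\ge1$. A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\BR)$ acts on functions on the upper half-plane $\BH$ by $(f|\gamma)(z)=(cz+d)^{-k}f(\gamma z)$. Let $N\ge2$, let $\chi$ be a Dirichlet character modulo $N$ with $\chi(-1)=(-1)^k$, and put
$$
S=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad W_N=\begin{pmatrix}0&-N^{-1/2}\\N^{1/2}&0\end{pmatrix}.
$$
To two complex sequences $(a_m)$, $(b_m)$ of polynomial growth we attach
$$
f(z)=\sum_{m\ge1}a_me(mz),\qquad g(z)=\sum_{m\ge1}b_me(mz),
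$$
where $e(z)=e^{2\pi iz}$. For a Dirichlet character $\psi$ we set
$$
\Lambda(f,\psi,s)=(2\pi)^{-s}\Gamma(s)\sum_{m\ge1}a_m\psi(m)m^{-s},
$$
and likewise for $g$. For $q$ coprime to $N$ consider the following condition, in which $\tau(\psi)$ is the Gauss sum.
\begin{itemize}
\item[$\FE q$] For every primitive $\psi$ modulo $q$, the functions $\Lambda(f,\psi,s)$ and $\Lambda(g,\overline\psi,s)$ are entire, bounded in vertical strips, and satisfy
$$
\Lambda(f,\psi,s)=i^k\chi(q)\psi(N)\frac{\tau(\psi)^2}{q}(Nq^2)^{\frac k2-s}\Lambda(g,\overline\psi,k-s).
$$
\end{itemize}
Hecke \cite{Hecke} showed that $\FE1$ is equivalent to $g=f|W_N$, which for $N\le4$ already makes $f$ modular. Weil \cite{Weil} showed that for every $N$ the conditions $\FE q$ together imply $f\in M_k(\Gamma_0(N),\chi)$. Let $Q(N)$ be the least integer $Q$ such that the conditions $\FE q$ with $q\le Q$ and $(q,N)=1$ suffice for this conclusion. We suppress $k$ and $\chi$ from the notation.

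Khoai \cite{Khoai} obtained $Q(N)<N^2$, and $Q(N)<N$ for prime powers. In the other direction, Steiner \cite{Steiner} constructed near counterexamples which give $Q(p)>\sqrt{(p-24)/3}$ for primes $p\ge29$ and even $k\ge16$. Far fewer twists are needed if one also assumes an Euler product or functional equations for imprimitive twists \cite{DPZ,BBB,BLZ}. We assume neither.

In this paper we close the gap between these bounds up to a power of $\log N$. The answer depends on the factorisation of the level through
$$
\nu=\nu(N)=\min_{p\mid N}\gcd(N,p^2).
$$
We begin with the near counterexamples.

\begin{thm}\label{thm:lower}
Let $N\ge2$, $k\ge1$ and $Q\ge1$, and suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $\nu<N$ and $Q\le N/\nu$.
\item $N=de$ with $(d,e)=1$ and $1<d<e$, and either $Q<d+e$, or $d+e\equiv2\pmod 4$ and $Q<2d+e$.
\item $N\equiv5\pmod 8$ and $Q\le\sqrt N$.
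\item The sum of $\varphi(q)$ over all $q\le Q$ with $(q,N)=1$ and $q\not\equiv2\pmod4$ is less than $\frac N6\prod_{p\mid N}(1+\frac1p)$.
\end{enumerate}
Then there is an infinite-dimensional space of pairs $(f,g)$ with $a_m,b_m=O(m^{k/2})$ whose non-zero members have the following two properties.
\begin{enumerate}[(i)]
\item Neither $f$ nor $g$ is modular for a finite index subgroup of $\SL_2(\BZ)$, of any weight and with any unitary multiplier system.
\item For every primitive $\psi$ the functions $\Lambda(f,\psi,s)$ and $\Lambda(g,\psi,s)$ are entire and bounded in vertical strips, and $\FE q$ holds for all $q\le Q$ coprime to $N$.
\end{enumerate}
\end{thm}

Case (d) contains Steiner's range. The sum in it is at most $(\frac5{2\pi^2}+o(1))Q^2$, so
$$
Q(N)\ge\Bigl(\frac{\pi}{\sqrt{15}}+o(1)\Bigr)\sqrt N,\qquad \frac\pi{\sqrt{15}}=0.811\ldots,
$$
compared with $1/\sqrt3=0.577\ldots$ in \cite{Steiner}. Case (a) gives $Q(N)\ge N^{1-o(1)}$ for almost all $N$. Our main result is a converse theorem which shows that these bounds are close to the truth at every large level.

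\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that, for all $N\ge N_0(k)$ and all $\chi$,
$$
\frac N\nu\le Q(N)\le\frac N\nu+\sqrt N(\log N)^C.
$$
If $\nu\le\sqrt N(\log N)^{-C}$, then moreover $Q(N)\le N/\nu+\nu(\log N)^C$.
\end{thm}

In particular $\sqrt p\ll Q(p)\ll\sqrt p(\log p)^C$ for large primes $p$, so the exponent in Steiner's theorem is optimal. For a positive proportion of all levels, including almost all squarefree ones, we can say more.

\begin{thm}\label{thm:exact}
Let $N\ge N_0(k)$, and suppose that the least prime factor $p$ of $N$ satisfies $p\le N^{1/4}$ and $p^2\nmid N$. Then
$$
Q(N)=\begin{cases}N/p+p&\text{if }N/p+p\not\equiv2\pmod4,\\ N/p+2p&\text{otherwise.}\end{cases}
$$
\end{thm}

\begin{rem}
We do not know whether the power of $\log N$ in Theorem \ref{thm:upper} can be removed. Thus it remains open whether $Q(p)\ll\sqrt p$.
\end{rem}

The proof of Theorem \ref{thm:lower} keeps Steiner's idea of making $f$ transform correctly under the matrices with small lower right entry. We show that these generate a subgroup of infinite index, and replace his multiplier systems by bounded character-automorphic functions, in the spirit of Widom \cite{Widom}.

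Small generators of $\Gamma_0(N)$ have been studied in \cite{Rademacher,DKLT,Steiner2}. For instance, Doan, Kim, Lang and Tan \cite{DKLT} found a fundamental polygon for $\Gamma_0(p)$ whose cusps have denominators at most $\sqrt{4p/3}$. Such results are not enough for Theorem \ref{thm:upper}, because primitive characters control only part of the additive twists. Weil recovers the missing part from an elliptic element, which requires two primes whose product is $1$ modulo $N$. We instead use a mean square argument, in which the missing part is bounded by a small multiple of itself. Its ingredients are a local spectral gap, as in Garland's method \cite{Garland}, an inequality of Tur\'an--Kubilius type, and a covering by arcs of prime denominator, as in Jutila's circle method \cite{Jutila}. A descent then deals with the large moduli.

\section{Notation and Preliminaries}

Let $\Gamma=\Gamma_0(N)$, and write $\chi(\gamma)=\chi(d)$ for $\gamma\in\Gamma$ with lower right entry $d$. The letter $\ell$ denotes a prime, and $z=x+iy$. Vectors are columns, although we print them as rows.

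\subsection{Vertices and edges}
The lattices
$$
L_\infty=\{N^{-1/2}(a,Nc):a,c\in\BZ\},\qquad L_0=\BZ^2
$$
have covolume $1$, are preserved by $\Gamma$, and are interchanged by $W_N$. Put $u_0=N^{-1/2}(1,0)$ and $v_0=(0,1)$. The elements of $\CU=\Gamma u_0$ and $\CV=\Gamma v_0$ are called \emph{vertices}. For $u=N^{-1/2}(a,Nc)\in L_\infty$ and $v=(b,d)\in L_0$ let
$$
q(u,v)=\sqrt N\det(u,v)=ad-Nbc.
$$
This bilinear form has determinant $\pm N$. We have $u\in\CU$ if and only if $(a,Nc)=1$, and $v\in\CV$ if and only if $(Nb,d)=1$. A pair $(u,v)\in\CU\times\CV$ is an \emph{edge} of \emph{modulus} $|q(u,v)|$. Up to signs and the action of $\Gamma$, every edge of modulus $q$ has the form $(u_0,(a,q))$.

For $u\in\CU$ the form $q(u,\cdot)$ maps $L_0$ onto $\BZ$, and a primitive $v\in L_0$ is a vertex if and only if $q(u,v)$ is coprime to $N$. If a primitive $s\in L_0$ is not a vertex, then some prime $\ell\mid N$ divides all values of $q(\cdot,s)$. The same statements hold with the lattices interchanged. Suppose that $t\in L_\infty$ and $s\in L_0$ are primitive and that neither is a vertex. Then $q(t,s)$ is divisible by two distinct prime factors of $N$, or by $\gcd(N,\ell^2)$ for some $\ell\mid N$. Hence
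\begin{equation}\label{eq:nu}
q(t,s)=0\quad\text{or}\quad|q(t,s)|\ge\nu .
\end{equation}

Each $z\in\BH$ defines a Euclidean norm $|(a,c)|_z=|a-cz|/\sqrt y$ of determinant $1$, and $|\gamma v|_{\gamma z}=|v|_z$ for $\gamma\in\SL_2(\BR)$. In particular $|q(u,v)|\le\sqrt N|u|_z|v|_z$. Each of our lattices has a non-zero vector of length at most $2$. We shall also use that a planar lattice of covolume $\Delta$ has $O(1+\rho^2/\Delta)$ primitive vectors of length at most $\rho$.

We call $z$ \emph{$\rho$-thick} if all non-zero vectors of $L_\infty$ and $L_0$ have length at least $100/\rho$ at $z$. This property is invariant under $\Gamma$, $W_N$ and $z\mapsto-\overline z$.

\subsection{The functional equations}
A \emph{pair} $G=(G^\infty,G^0)$ consists of two $1$-periodic Borel functions on $\BH$. It assigns a function to every vertex by
$$
G_{\gamma u_0}=\chi(\gamma)\,G^\infty|\gamma^{-1},\qquad G_{\gamma v_0}=\chi(\gamma)\,G^0|W_N^{-1}\gamma^{-1}\qquad(\gamma\in\Gamma).
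$$
This is well defined, and $G_{-u}=G_u$. The family $u\mapsto G_{W_Nu}|W_N$ comes from the pair $(G^0,(-1)^kG^\infty)$ and the character $\overline\chi$. We use this symmetry to pass from $G^\infty$ to $G^0$.

For $(q,N)=1$ and $w\in\BH$ define a function on $(\BZ/q\BZ)^\times$ by
$$
h^G_{q,w}(a)=(G_{u_0}-G_{(a,q)})(w+a/q).
$$
If $\gamma\in\Gamma$ has second column $(a,q)$ and lower left entry $Nc$, then $\gamma^{-1}S^{a/q}=W_NS^{c/q}W_{Nq^2}^{-1}$, where $S^xz=z+x$. Therefore
\begin{equation}\label{eq:h}
h^G_{q,w}(a)=G^\infty\Bigl(w+\frac aq\Bigr)-\chi(q)(-q\sqrt Nw)^{-k}G^0\Bigl(w'+\frac cq\Bigr),
\end{equation}
where $w'=-1/(Nq^2w)$ and $Nac\equiv-1\pmod q$. Note that $w'+c/q=W_N^{-1}\gamma^{-1}(w+a/q)$.

Call a function on $(\BZ/q\BZ)^\times$ \emph{imprimitive} if it is orthogonal to all primitive characters. Let $F=(f,g)$, and let $f_\psi,g_\psi$ be the series with coefficients twisted by $\psi$. By Hecke's correspondence \cite[Theorem 4.3.5]{Miyake}, $\FE q$ is equivalent to the identities
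$$
f_\psi|W_{Nq^2}=\chi(q)\psi(N)\tau(\psi)^2q^{-1}g_{\overline\psi}\qquad(\psi\text{ primitive modulo }q).
$$
Summing \eqref{eq:h} against $\overline\psi(a)$, we find that
\begin{equation}\label{eq:FE}
\FE q\iff h^F_{q,w}\text{ is imprimitive for every }w\in\BH .
\end{equation}
We call an edge $(u,v)$ \emph{good} if $F_u=F_v$, and \emph{bad} otherwise. This depends only on its $\Gamma$-orbit. Condition $\FE1$ says that the edges of modulus $1$ are good. If all edges are good, then $f|\gamma=\chi(\gamma)f$ for all $\gamma\in\Gamma$, and the growth of the $a_m$ gives $f\in M_k(\Gamma,\chi)$.

\subsection{Rough moduli}
Except in the proof of Theorem \ref{thm:lower}, $N$ is large in terms of $k$, and implied constants depend only on $k$. Put
$$
\CL=\log N,\qquad Y=\CL^{20},\qquad J=Y^B,\qquad R=J^4,
$$
where $B\ge1$ is the absolute constant of the next lemma. An integer is \emph{rough} if it is coprime to $N$ and to all primes $\ell\le Y$.

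\begin{lem}\label{lem:sieve}
There is an absolute constant $B$ with the following property. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be pairs of coprime integers. Let $1\le j\le N$ be coprime to $\alpha\alpha'$, and even if $\alpha\alpha'$ is odd. Then every interval of length $X\ge J$ contains at least $X/\CL$ integers $i$ coprime to $j$ for which $\alpha i+\beta j$ and $\alpha'i+\beta'j$ are both rough.
\end{lem}

\begin{proof}
At a prime $\ell\mid j$ we only have to exclude $\ell\mid i$. At any other prime each form vanishes on at most one class, and on none if $\ell$ divides the coefficient of $i$. So at most $\min(2,\ell-1)$ classes are excluded modulo $\ell$. By the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}, $\gg X/(\log Y)^2$ integers survive the primes $\ell\le Y$ if $B$ is large enough. The $O(\CL)$ larger primes dividing $Nj$ remove $O(\CL X/Y)$ of them.
\end{proof}

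The case $(\alpha',\beta',j)=(0,1,1)$ gives the following statement and its analogue for $L_\infty$.
\begin{itemize}
\item[$(*)$] If $s,s'$ is a basis of $L_0$ and $u\in\CU$, then every interval of length $J$ contains an integer $i$ for which $q(u,s'+is)$ is rough. For this $i$ we have $s'+is\in\CV$.
\end{itemize}

For $\ell\mid q$, an \emph{$\ell$-line} is a fibre of $(\BZ/q\BZ)^\times\to(\BZ/(q/\ell)\BZ)^\times$. Let $M_\ell$ be the operator of averaging over $\ell$-lines. The map $a\mapsto c$ in \eqref{eq:h} permutes the $\ell$-lines.

\begin{lem}\label{lem:lines}
Let $\rho\ge Y$ and let $1<q\le N$ be rough. Suppose that $(N\Im w)^{-1/2}$ and $q|w|(\Im w)^{-1/2}$ lie in $[\rho/4,4\rho]$. Let $h$ be imprimitive, and let $h'$ be obtained from $h$ by setting it to zero at those $a$ for which $w+a/q$ is not $\rho$-thick. Then, in the norm of $\ell^2((\BZ/q\BZ)^\times)$,
$$
\|h\|^2\le4\sum_{\ell\mid q}\|M_\ell h'\|^2 .
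$$
\end{lem}

\begin{proof}
We first show that the discarded $a$ make up a proportion $O(1/Y)$ of every $\ell$-line. Let $z=w+a/q$ and $v=(a,q)$. The two quantities in the hypothesis are $|u_0|_z$ and $|v|_z$. By symmetry it suffices to consider a non-zero $s=(b,d)\in L_0$ with $|s|_z<100/\rho$.

Since $v$ is primitive and longer than $s$, the integer $r=bq-ad$ satisfies $0<|r|<400$. In particular $(r,q)=1$. From $b-dz=r/q-dw$ we get $|d-r/(qw)|<400q/\rho^2$. Fix $r$. On a given $\ell$-line the congruence $ad\equiv-r\pmod q$ fixes $d$ modulo $q/\ell$, and $d$ determines $a$. This leaves $O(1+\ell/\rho^2)$ values of $a$. As $\ell>Y$, the claim follows.

Cauchy--Schwarz now gives $\|M_\ell(h-h')\|^2\ll\|h\|^2/Y$. Every imprimitive character is fixed by some $M_\ell$, so $\|h\|^2\le\sum_{\ell\mid q}\|M_\ell h\|^2$. Since $q$ has $O(\CL)$ prime factors, the terms coming from $h-h'$ can be absorbed on the left.
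\end{proof}

\section{Proof of the Theorems}

\subsection{The near counterexamples}
Let $\CQ$ be the set of $q\le Q$ with $(q,N)=1$ and $q\not\equiv2\pmod4$. There are no primitive characters modulo $q$ when $q\equiv2\pmod4$, so only the conditions $\FE q$ with $q\in\CQ$ matter. Let $\Gamma'$ be generated by all $\gamma\in\Gamma$ with lower right entry in $\pm\CQ$. It contains $-I$, $S$ and $W_NSW_N^{-1}$. Modulo $\pm I$ it is generated by $S$ and $\sum_{q\in\CQ}\varphi(q)$ further matrices, one for each second column $(a,q)$ with $a$ taken modulo $q$.

We claim that $\Gamma'$ has infinite index. Suppose first that (d) holds. If the index were finite, $\Gamma'/\pm I$ would be a free product of $n$ cyclic groups, of covolume at most $2\pi(n-1)$. By Grushko's theorem $n-1\le\sum_{q\in\CQ}\varphi(q)$. This contradicts (d), because $\Gamma$ has covolume $\frac\pi3N\prod_{p\mid N}(1+\frac1p)$.

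In the other cases we find an indefinite quadratic form $\Phi$, non-zero at all vertices, such that no edge $(u,v)$ with modulus in $\CQ$ has $\Phi(u)\Phi(v)<0$. This suffices. Indeed, in the graph formed by these edges the component of $u_0$ is preserved by $\Gamma'$, and $\Phi$ has constant sign on it. Hence $\Gamma'\infty$ misses an interval, which is impossible for a subgroup of finite index. Below we write $\tilde u=\sqrt Nu\in\BZ^2$.

For (a) and (b), let $N=de$ with $d,e>1$. Take primitive vectors $s,t\in\BZ^2$ with second coordinates $d,e$, and let $\Phi=\det(\cdot,s)\det(\cdot,t)$. No vertex is proportional to $s$ or $t$. If $\Phi(u)\Phi(v)<0$, then the Pl\"ucker relation gives
$$
|\det(s,t)\,q(u,v)|=|\det(\tilde u,s)\det(v,t)|+|\det(\tilde u,t)\det(v,s)|=dn+en'
$$
with integers $n,n'\ge1$. If $(d,e)=1$ and $d<e$, we can arrange $\det(s,t)=1$. The modulus is then $d+e$ or at least $2d+e$. This settles (b), and also (a) when $(\nu,N/\nu)=1$. In the remaining case of (a) we have $\nu=p^2$ and $p^3\mid N$. Then $s=(1,p)$ and $t=(N/p^2-1,N/p)$ have determinant $p$, and the modulus is at least $1+N/p^2$.

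For (c), let $\Phi(X_1,X_2)=NX_1^2+NX_1X_2+\frac{N-1}4X_2^2$. It has discriminant $N$ and is odd at primitive integer vectors. The integer $\beta=\Phi(\tilde u+v)-\Phi(\tilde u)-\Phi(v)$ is divisible by $N$, and
$$
Nq(u,v)^2=\beta^2-4\Phi(\tilde u)\Phi(v).
$$
Suppose that $\Phi(u)\Phi(v)<0$. If $\beta\ne0$, the modulus exceeds $\sqrt N$. If $\beta=0$, it is $2$ modulo $4$. The claim is proved.

Thus $\Gamma'$ is a finitely generated Fuchsian group of the second kind. Its domain of discontinuity $\Omega$ contains both half-planes and some real intervals, and $\Gamma'\backslash\Omega$ is a compact Riemann surface with finitely many punctures. Let $\upsilon$ be the quotient of $\chi$ by the character of the weight $k$ form $\eta^{2k}$. It is a unitary character of $\Gamma'/\pm I$. The holomorphic functions $\xi$ with $\xi(\gamma z)=\upsilon(\gamma)\xi(z)$ for $\gamma\in\Gamma'$ that are bounded near the punctures are the local sections of a line bundle on the compact surface.

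By Riemann--Roch there is an infinite-dimensional space of meromorphic sections $\xi$ that vanish at $i$ and have no pole outside the orbit of $-i$. Each of them is bounded on $\BH$, since the closure of the image of $\BH$ is compact and avoids the pole. Put
$$
f=\eta^{2k}\xi,\qquad g=f|W_N .
$$
Then $f|\gamma=\chi(\gamma)f$ for $\gamma\in\Gamma'$. So $f$ and $g$ are $1$-periodic, and all edges with modulus in $\CQ$ are good. Moreover $|f(z)|\ll|\eta(z)|^{2k}$ and $|g(z)|\ll|\eta(Nz)|^{2k}$. Hence the constant terms vanish and $a_m,b_m=O(m^{k/2})$. For every rational $x$, the functions $f(x+iy)$ and $g(x+iy)$ decay exponentially as $y\to0$ and as $y\to\infty$. Taking Mellin transforms and using \eqref{eq:FE} gives (ii).

Finally, suppose that $\xi\ne0$ and that $y^{l/2}|f|$ is invariant under a subgroup of finite index, for some real $l$. Then so is $y^{(l-k)/2}|\xi|$. Every orbit of this subgroup accumulates at a real point of $\Omega$ at which $\xi$ is continuous and non-zero. This forces $l=k$ and makes $|\xi|$ constant, contrary to $\xi(i)=0$. Conjugation by $W_N$ gives the same conclusion for $g$. This proves Theorem \ref{thm:lower}. \qed

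\subsection{Edges of small modulus}
The analytic part of Theorem \ref{thm:upper} is the following statement.

\begin{prop}\label{prop:small}
If $\FE q$ holds for all rough $q\le16R^2\sqrt N$, then every edge of modulus at most $J^4\sqrt N$ is good.
\end{prop}

We assume the hypothesis of the proposition throughout this subsection. \emph{Thick} means $R$-thick. A modulus, or an edge, is \emph{admissible} if the modulus is rough and greater than $1$. For $\tau\in\{2,4\}$ let $\CN_\tau(z)$ be the set of vertices whose length at $z$ lies in $[R/\tau,\tau R]$. It has $O(R^2)$ elements, and edges within it have modulus at most $16R^2\sqrt N$. Let
$$
\CC_\tau=\{z\in\BZ\backslash\BH:u_0\in\CN_\tau(z)\}.
$$
This is a horizontal strip on which $y\asymp1/(NR^2)$. Let $\CT_\tau$ be its set of thick points. Let $\Omega_{q,\tau}$ be the set of $w\in\BH$ for which $(N\Im w)^{-1/2}$ and $q|w|(\Im w)^{-1/2}$ lie in $[R/\tau,\tau R]$.

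With $d\mu=y^{k-2}dx\,dy$ we define, for a pair $G$,
\begin{align*}
\|G\|_\tau^2&=\int_{\CT_\tau}\bigl(|G^\infty|^2+|G^0|^2\bigr)d\mu
=\frac12\int_{\substack{z\in\Gamma\backslash\BH\\ z\text{ thick}}}\ \sum_{u\in\CN_\tau(z)}|G_u(z)|^2d\mu,\\
D_\tau(G)&=\sum_{q\text{ adm.}}\int_{\Omega_{q,\tau}}\|h^G_{q,w}\|^2d\mu(w)
=\frac14\int_{\Gamma\backslash\BH}\ \sum_{\substack{u,v\in\CN_\tau(z)\\(u,v)\text{ adm.}}}|G_u(z)-G_v(z)|^2d\mu .
\end{align*}
In both lines the second equality is unfolding.

Call $G$ \emph{twisted} if $h^G_{q,w}$ is imprimitive for all $w$ and all admissible $q\le16R^2\sqrt N$. The pair $F$ is twisted by \eqref{eq:FE}. So is every pair that depends only on $y$, since for it $h^G_{q,w}$ is constant.

For thick $z$ let $\phi(z)$ be the mean of $G_u(z)$ over $u\in\CN_2(z)$, and put $\phi(z)=0$ otherwise. Then $\phi|\gamma=\chi(\gamma)\phi$ for $\gamma\in\Gamma$. The pair $AG=(\phi,\phi|W_N)$ assigns $\phi$ to every vertex, so $h^{AG}_{q,w}=0$ for all $q$ and $w$.

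\begin{lem}\label{lem:gap}
Let $z$ be thick. Then $\CN_2(z)$ meets both $\CU$ and $\CV$. Any $u,u'\in\CU\cap\CN_4(z)$, equal or not, are joined by admissible edges to $\gg R^2/\CL^3$ common vertices in $\CV\cap\CN_2(z)$, and symmetrically. Moreover, for every pair $G$,
$$
\|G-AG\|_\tau^2\ll\CL^9R^{-2}D_\tau(G).
$$
\end{lem}

\begin{proof}
Let $s,s'$ be a basis of $L_0$ in which $s$ is a shortest vector, of length $\lambda\in[100/R,2]$. The vectors $is+js'$ with fixed $j$ lie on a line at distance $j/\lambda$ from the origin. For $1\le j\le R\lambda/4$, their length is in $[R/2,R]$ for all $i$ in an interval of length $R/(4\lambda)\ge J$. By $(*)$, $\CN_2(z)$ therefore meets $\CV$, and likewise $\CU$.

Put $\alpha=q(u,s)$ and $\alpha'=q(u',s)$. They are at most $N$ in absolute value. They are non-zero, since $s$ is too short to equal $\pm\sqrt Nu$ or $\pm\sqrt Nu'$. Let $\epsilon=2$ if $\alpha\alpha'$ is odd, and $\epsilon=1$ otherwise. Take $j=\epsilon j_0$, where $j_0\le R\lambda/8$ is $1$ or an odd prime not dividing $\alpha\alpha'$. There are $\gg R\lambda/\CL^2$ such $j$. For each of them Lemma \ref{lem:sieve} gives $\gg R/(\lambda\CL)$ vertices $v=is+js'\in\CN_2(z)$ with $q(u,v)$ and $q(u',v)$ rough. At most four of these give modulus $1$. This proves the second assertion.

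Let $\Sigma$ be the sum of $|G_u(z)-G_v(z)|^2$ over the admissible edges within $\CN_\tau(z)$. Let $c$ be the mean of $G_u(z)$ over $\CU\cap\CN_\tau(z)$. Estimating each difference $G_u-G_{u'}$ through the common neighbours of $u$ and $u'$ gives
$$
\sum_{u\in\CU\cap\CN_\tau(z)}|G_u(z)-c|^2\ll\CL^3R^{-2}\Sigma .
$$
Comparing each $v\in\CV\cap\CN_\tau(z)$ with its neighbours then bounds the corresponding sum over all of $\CN_\tau(z)$ by $O(\CL^6R^{-2}\Sigma)$. Since $\#\CN_2(z)\gg R^2/\CL^3$, replacing $c$ by $\phi(z)$ costs a further factor $O(\CL^3)$. Now integrate over $z$.
\end{proof}

We next bound $D_\tau(G)$ in the opposite direction. For a periodic function $K$ let
$$
P_\ell K(z)=\frac1\ell\sum_{b\bmod\ell}K(z+b/\ell).
$$
Let $n_\ell(z)$ be the number of $v\in\CV$ with $|v|_z\le4R$ and $\ell\mid q(u_0,v)$. Define $n_\ell^+(z)$ in the same way with $8R$ in place of $4R$. From now on, sums over $\ell$ run over the primes $Y<\ell\le N$ unless stated otherwise. These $v$ are primitive vectors of a lattice of covolume $\ell$, and each $q(u_0,v)$ has $O(\CL)$ prime factors. So on $\CC_4$ we have
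\begin{equation}\label{eq:n}
n_\ell\le n_\ell^+\ll R^2/Y,\qquad\sum_\ell n_\ell^+\ll R^2\CL .
\end{equation}

\begin{lem}\label{lem:main}
Let $G$ be twisted, and let $E$ be the pair that equals $G$ on $\CT_\tau$ and vanishes elsewhere. Then
$$
D_\tau(G)\ll\frac{R^2}Y\|G\|_\tau^2+\sum_\ell\int_{\CC_\tau}n_\ell\bigl(|P_\ell E^\infty|^2+|P_\ell E^0|^2\bigr)d\mu .
$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:lines} with $\rho=R$ to $h=h^G_{q,w}$, where $w\in\Omega_{q,\tau}$. The two points in \eqref{eq:h} lie in $\CC_\tau$, and one is thick exactly when the other is. Hence $h'=h^E_{q,w}$. By symmetry it suffices to bound the contribution of $K(a)=E^\infty(w+a/q)$.

If $\ell^2\mid q$, then $M_\ell K(a)=P_\ell E^\infty(w+a/q)$. Otherwise each $\ell$-line is a full coset with one multiple of $\ell$ removed. In either case
$$
\|M_\ell K\|^2\ll\sum_{a\in(\BZ/q\BZ)^\times}\Bigl|P_\ell E^\infty\Bigl(w+\frac aq\Bigr)\Bigr|^2+\frac1\ell\sum_{b\in(\BZ/(q/\ell)\BZ)^\times}\Bigl|E^\infty\Bigl(w+\frac b{q/\ell}\Bigr)\Bigr|^2 .
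$$
Integrate over $w$, and sum over $q$ and $\ell\mid q$. The first sum unfolds to at most $\sum_\ell\int n_\ell|P_\ell E^\infty|^2d\mu$. In the second, the primitive vector $(b,q/\ell)$ has length at most $4R/\ell$ at the point in question. So its contribution is
$$
\ll\sum_\ell\frac1\ell\Bigl(1+\frac{R^2}{\ell^2}\Bigr)\|G\|_\tau^2\ll\frac{R^2}Y\|G\|^2_\tau.\qedhere
$$
\end{proof}

The operator $P_\ell$ keeps the frequencies divisible by $\ell$, and an integer $0<|n|\le X$ has $O(\log X)$ prime factors. Hence for $K\in L^2(\BR/\BZ)$ with mean $K_0$, and any $X\ge2$,
\begin{equation}\label{eq:TK}
\sum_\ell\|P_\ell K-K_0\|^2\ll(\log X)\|K\|^2+NX\int_0^{1/X}\|K(\cdot+t)-K\|^2dt .
\end{equation}
Here the last term bounds the contribution of the frequencies $|n|>X$.

Lemmas \ref{lem:gap} and \ref{lem:main} together with \eqref{eq:TK} would give $F=AF$ on $\CT_2$, were it not for the very high frequencies and the zero frequency. We treat both using the edge $(u_0,v_0)$. The next lemma provides enough thick points near this edge.

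\begin{lem}\label{lem:arc}
Let $y$ be a height occurring in $\CC_4$, and put $\kappa=R\sqrt y\asymp N^{-1/2}$. For $x\in[\kappa,\frac32\kappa]$ we have $v_0\in\CN_2(x+iy)$. In any subinterval of length at most $1/N$, the $x$ for which $x+iy$ is not thick are covered by $O(1)$ intervals of length $O(1/(R^2N))$.
\end{lem}

\begin{proof}
The first claim follows from $|v_0|_z=|z|/\sqrt y$. Suppose that a non-zero $(b,d)\in L_0$ has length less than $100/R$. Its determinant with $v_0$ shows that $0<|b|\ll1$. Also $|b-dx|\ll R^{-2}N^{-1/2}$. So $|d|\asymp\sqrt N$ and $|x-b/d|\ll1/(R^2N)$.

Similarly, if a non-zero $N^{-1/2}(a,Nc)\in L_\infty$ is that short, its determinant with $u_0$ shows that $0<|c|\ll1$, and $|x-a/(Nc)|\ll1/(R^2N)$. For fixed $b$, or fixed $c$, the relevant fractions are $\gg1/N$ apart.
\end{proof}

\begin{lem}\label{lem:doubling}
The pair $G=F-AF$ satisfies $\|G\|_4\le N^{O(1)}\|G\|_2$.
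\end{lem}

\begin{proof}
Put $P=R\sqrt N$. Call $z\in\CC_4$ \emph{linked} if there are an admissible prime $q\le2P$ and integers $a,a'$ coprime to $q$ such that
$$
(a,q)\in\CN_2(z),\qquad z'=z+(a'-a)/q\text{ is thick},\qquad v_0\in\CN_2(z').
$$
Let $\CX$ be the set of points that are not linked. We first show that, at each height $y$, the set of $x$ within distance $y$ of the slice of $\CX$ has measure $O(\CL^2/R)$.

For each prime $q\in[P,2P]$ not dividing $N$, choose $a'$ with $a'/q\in[\kappa,1.1\kappa]$. If $\beta\in[\kappa/q,1.1\kappa/q]$, then $(a,q)\in\CN_2(a/q+\beta+iy)$ for all $a$ coprime to $q$. This range of $\beta$ has length $\asymp1/(RN)$. By Lemma \ref{lem:arc} it contains an interval of length $\gg1/(RN)$ on which $a'/q+\beta+iy$ is thick. Shortening this interval by at least $y$ at both ends, we get an interval $I_q$ of length $\delta\asymp1/(RN)$, with $\delta$ independent of $q$. For $q\nmid a$, all points within distance $y$ of $a/q+I_q$ are linked.

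Let $K$ be the sum of the indicator functions of the arcs $a/q+I_q\subset\BR/\BZ$, over all these $q$ and all $a$ modulo $q$. Its mean is $K_0=\delta\sum q\gg R/\CL$. Its $n$th Fourier coefficient is at most $\sum_{q\mid n}q\min(\delta,1/|n|)$ in absolute value. By Cauchy--Schwarz,
$$
\|K-K_0\|^2\ll\sum_qq^2\sum_{j\ge1}\log(jq)\min\Bigl(\delta,\frac1{jq}\Bigr)^2\ll\CL K_0 .
$$
So $K$ vanishes on a set of measure $O(\CL^2/R)$. The arcs with $a=0$ have total length $O(N^{-1/2})$. This proves the bound for $\CX$.

Let $E$ be as in Lemma \ref{lem:main} with $\tau=4$. Write $E^\infty=E'+E''$, where $E'$ is supported on $\CX$ and $E''$ on its complement.

Consider $E''$ first. An imprimitive function to a prime modulus is constant, and $G_{u_0}=G_{v_0}$ by $\FE1$. Hence at a linked point
$$
G^\infty(z)=G_{(a,q)}(z)+G_{v_0}(z')-G_{(a',q)}(z').
$$
Let $\sigma(z)^2=\sum_{u\in\CN_2(z)}|G_u(z)|^2$ for thick $z$, and $\sigma(z)=0$ otherwise. Then $|E''(z)|\le\sigma(z)+2\sigma(z')$, and $z'-z$ takes $O(P^2)$ values modulo $1$. Unfolding gives $\int_{\CC_4}\sigma^2d\mu\ll R^2\|G\|_2^2$. So $E''$ contributes at most $N^{O(1)}\|G\|_2^2$ in Lemma \ref{lem:main}.

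For $E'$ we work at a fixed height, with norms in $L^2(\BR/\BZ)$, and put
$$
E^*(x)=\Bigl(\frac1{2y}\int_{-y}^y|E'(x+t+iy)|^2dt\Bigr)^{1/2}.
$$
Then $\|E^*\|=\|E'\|$. The inequality $|a-b|^2\le|a^2-b^2|$ for $a,b\ge0$ gives
$$
\|E^*(\cdot+t)-E^*\|^2\le|t|y^{-1}\|E'\|^2 .
$$
The bound for $\CX$ and Cauchy--Schwarz show that the mean $E_0^*$ satisfies $(E^*_0)^2\ll\CL^2R^{-1}\|E'\|^2$. We also have $n_\ell(z+t)\le n_\ell^+(z)$ for $|t|\le y$. Averaging over such $t$, and then using Minkowski's inequality, \eqref{eq:n} and \eqref{eq:TK} with $X=N^4$, we obtain
\begin{align*}
\sum_\ell\int_0^1n_\ell|P_\ell E'|^2dx&\le\sum_\ell\int_0^1n_\ell^+(P_\ell E^*)^2dx\\
&\ll R^2\CL(E_0^*)^2+\frac{R^2}Y\sum_\ell\|P_\ell E^*-E_0^*\|^2\ll\frac{R^2\CL}Y\|E'\|^2 .
\end{align*}
The same bounds hold for $E^0$. Since $D_4(F)=D_4(G)$, Lemmas \ref{lem:gap} and \ref{lem:main} give
$$
\|G\|_4^2\ll\CL^{10}Y^{-1}\|G\|_4^2+N^{O(1)}\|G\|_2^2 .
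$$
As $\|G\|_4$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $G=F-AF$. We show that $\|G\|_2=0$. Suppose otherwise, and scale $F$ so that $\|G\|_2=1$.

Let $\CH$ be the Hilbert space of pairs supported on $\CT_2$, with norm $\|\cdot\|=\|\cdot\|_2$. Let $E_0\in\CH$ be the restriction of $G$. By the unfolded formula for the norm, $A$ followed by restriction to $\CT_2$ is an orthogonal projection of $\CH$. We call it $A$ again, and note that $AE_0=0$. Let $Z$ be the orthogonal projection onto the pairs which, on $\CT_2$, depend only on $y$. Thus $(ZE)^\infty$ is $\theta(y)^{-1}\int_0^1E^\infty dx$ on $\CT_2$, where $\theta(y)$ is the measure of the slice of $\CT_2$. By Lemma \ref{lem:arc}, $\theta(y)\gg N^{-1/2}$.

\emph{Step 1: regularity.} For $E\in\CH$ let $V(E)$ be the sum, over both components, of the supremum norm and the Euclidean total variation on $\BZ\backslash\BH$. We claim that
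\begin{equation}\label{eq:V}
V(E_0)\le N^{O(1)},\qquad V(AE)+V(ZE)\le N^{O(1)}V(E).
\end{equation}
On the rectangle $0\le x\le1$ covering $\CC_2$, all lattice vectors of length at most $4R$ have entries of size $N^{O(1)}$. So $\CT_2$ and the sets $\{z:u\in\CN_2(z)\}$ are cut out by $N^{O(1)}$ circles and lines. Their indicator functions therefore have variation $N^{O(1)}$, and so do $1/\#\CN_2(z)$ on $\CT_2$ and $1/\theta(y)$. Each $E_u$ that occurs is obtained from $E^\infty$ or $E^0$ by a matrix with entries of size $N^{O(1)}$. The second bound in \eqref{eq:V} now follows from the product rule.

For the first, Lemmas \ref{lem:main} and \ref{lem:doubling} give $D_4(F)\le N^{O(1)}$. Let $z\in\CT_2$ and let $(u,v)$ be an admissible edge within $\CN_2(z)$. On the hyperbolic disc of radius $1$ about $z$, both vertices stay in $\CN_4$. So the integral of $|F_u-F_v|^2d\mu$ over this disc is at most $D_4(F)$. Since $F_u-F_v$ is holomorphic, its value and derivative at $z$ are at most $N^{O(1)}$. By Lemma \ref{lem:gap}, each $u\in\CN_2(z)$ is joined to $u_0$ by at most three such edges. As $E_0^\infty(z)$ is the mean of $(F_{u_0}-F_u)(z)$ over $\CN_2(z)$, and symmetrically for $E_0^0$, the first bound follows.

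\emph{Step 2: iteration.} Define $E_{j+1}=(1-A)(1-Z)E_j$. Each $(1-Z)E_j$ is the restriction of a twisted pair, and its components have mean zero at every height. For $j\le5\CL$, \eqref{eq:V} gives $V((1-Z)E_j)\le\exp(O(\CL^2))$. For any $E\in\CH$ and real $t$ we have $\|E(\cdot+t)-E\|^2\le N^{O(1)}|t|V(E)^2$. We combine Lemma \ref{lem:gap}, Lemma \ref{lem:main}, \eqref{eq:n} and \eqref{eq:TK} with $X=\exp(\CL^3)$. This yields
$$
\|E_{j+1}\|^2\ll\CL^{12}Y^{-1}\|E_j\|^2+\exp\bigl(O(\CL^2)-\CL^3\bigr).
$$
Hence $\|E_{j+1}\|\le\frac13\|E_j\|+N^{-4}$. For $j=\lceil4\CL\rceil$ we get
$$
E_j=E_0-\zeta-\alpha,\qquad\|E_j\|\ll N^{-4},
$$
with $\zeta$ in the range of $Z$ and $\alpha$ in the range of $A$. Since $E_0\perp\alpha$, we have $\|E_0-\alpha\|\ge1$. Therefore $\|\zeta\|\ge\frac12$.

\emph{Step 3: the zero frequency.} Let $\CD$ be the set of thick $z\in\BH$ with $u_0,v_0\in\CN_2(z)$. It is invariant under $W_N$ and $z\mapsto-\overline z$. It injects into $\CT_2$, because $|z|\ll N^{-1/2}$ on it. On $\CD$ we have $(E_0)_{u_0}=(E_0)_{v_0}$ by $\FE1$, and also $\alpha_{u_0}=\alpha_{v_0}$. So
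$$
\int_\CD|\zeta_{u_0}-\zeta_{v_0}|^2d\mu\le2\|E_j\|^2\ll N^{-8}.
$$
The reflection $z\mapsto-\overline z$ leaves $\zeta_{u_0}$ unchanged and multiplies $\zeta_{v_0}$ by $(-z/\overline z)^k$. On $\CD$ we have $\sin\arg z=y/|z|\asymp R^{-2}N^{-1/2}$. As $k\ge1$ is fixed, it follows that $|1-(-z/\overline z)^k|\gg1/N$. Thus the integral of $|\zeta_{v_0}|^2d\mu$ over $\CD$ is $O(N^{-6})$, and then so is that of $|\zeta_{u_0}|^2d\mu$. Equivalently,
$$
\int_\CD\bigl(|\zeta^\infty|^2+|\zeta^0|^2\bigr)d\mu\ll N^{-6}.
$$
By Lemma \ref{lem:arc}, the slice of $\CD$ at each height of $\CC_2$ has measure $\gg N^{-1/2}$. Since $\zeta$ depends only on $y$, we get $\|\zeta\|^2\ll N^{-5}$. This contradicts $\|\zeta\|\ge\frac12$.

\emph{Step 4: conclusion.} We now know that $\|G\|_2=0$, so $D_2(F)=0$ by Lemma \ref{lem:main}. For $q\le R^2\sqrt N$ the set $\Omega_{q,2}$ has interior points. By analytic continuation and $\FE1$, all edges of rough modulus at most $R^2\sqrt N=J^8\sqrt N$ are good.

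Let $(u,v)$ be any edge with $0<q=q(u,v)\le J^4\sqrt N$. By $(*)$ there is $s\in\CV$ such that $v,s$ is a basis of $L_0$ and $q'=q(u,s)$ is a rough number in $[\sqrt N,\sqrt N+Jq]$. Extend $u$ to a basis $u,t$ of $L_\infty$. Let $j=2$ if $qq'$ is odd, and $j=1$ otherwise. Lemma \ref{lem:sieve} gives a vertex $u'=iu+jt$ for which $q(u',v)$ and $q(u',s)$ are rough and $|q(u',s)|\le Jq'$. From
$$
q\cdot q(u',s)-q'\cdot q(u',v)=\pm jN
$$
we get $|q(u',v)|\le Jq+2\sqrt N$. So the edges $(u,s)$, $(u',s)$ and $(u',v)$ are good, and hence so is $(u,v)$.
\end{proof}

\subsection{Edges of large modulus}
Assume $\FE q$ for all $q\le Q$ coprime to $N$, where $Q\ge16R^2\sqrt N$, and suppose that there is a bad edge. Let $q_0$ be the least modulus of a bad edge. By Proposition \ref{prop:small}, $q_0>J^4\sqrt N$.

For an edge $(u,v)$ of modulus $q\ge q_0$ put $\rho=(q/\sqrt N)^{1/2}>J^2$. Both vertices have length $\rho$ at the \emph{midpoint} of the edge. For $(u_0,(a,q))$ this is the point $a/q+i/(q\sqrt N)$.

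\begin{lem}\label{lem:rough}
If $q$ is rough, $q\le\min(Q,N)$ and $q<2q_0$, then every edge of modulus $q$ is good.
\end{lem}

\begin{proof}
We may assume that $q\ge q_0$. Suppose that the midpoint of $(u,v)$ is $\rho$-thick. Apply $(*)$ to bases containing shortest vectors. This gives $u'\in\CU$ and $v'\in\CV$ of length at most $\rho/100+2J\le\rho/2$. The edges $(u,v')$, $(u',v')$ and $(u',v)$ have modulus at most $q/2<q_0$, so $(u,v)$ is good.

Thus, for every $w_1\in\BH$, the imprimitive function $h^F_{q,w_1}$ vanishes at all $a$ for which $a/q+i/(q\sqrt N)$ is $\rho$-thick. By Lemma \ref{lem:lines} with $w=i/(q\sqrt N)$, it vanishes identically.
\end{proof}

\begin{lem}\label{lem:descent}
Let $p$ be the least prime factor of $N$. Let $(u,v)$ be a bad edge with $0<q=q(u,v)\le\min(q_0+p,1.1q_0)$. Then there are bases $u,t$ of $L_\infty$ and $v,s$ of $L_0$, with $t\notin\CU$ and $s\notin\CV$, such that the integers
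$$
r=q(t,s),\qquad x=-q(u,s),\qquad x'=-q(t,v)
$$
satisfy
$$
qr-xx'=N,\qquad0<x,x'\le2Jr,\qquad\nu\le r\le2J^{-4}\sqrt N .
$$
Moreover, every edge $(u+it,v+js)$ with $2\le i,j\le2J$ is bad.
\end{lem}

\begin{proof}
We measure lengths at the midpoint. Let $s$ and $t$ be shortest vectors of $L_0$ and $L_\infty$. Since $v$ is primitive and longer than $s$, the integer $n=|\det(s,v)|$ is not zero.

If $s\in\CV$ or $n\ge2$, then there is $v'\in\CV$ of length at most $0.6\rho$. In the first case take $v'=s$. In the second, $v/n$ lies on a line $\det(s,\cdot)=\pm1$, and $(*)$ gives a vertex within distance $2J$ of it. The edge $(u,v')$ then has modulus at most $0.6q<q_0$, so it is good.

Otherwise $s\notin\CV$, and $v,s$ is a basis. We have $q(u,s)\ne0$, because $s\ne\pm\sqrt Nu$. Choose the sign of $s$ so that $x>0$. Then $p\le x\le2q/\rho$, since $x$ is not coprime to $N$. By $(*)$ there is a vertex $v'=v+js$ with $2\le j\le2J$. Every such vertex has length at most $1.1\rho$ and satisfies $0<q(u,v')=q-jx<q_0$. So again $(u,v')$ is good.

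In the same way we obtain a good edge $(u',v)$. Hence $(u',v')$ is bad. If the first case occurred on either side, its modulus would be at most $0.66q<q_0$. So the second case occurs on both sides. This gives the bases and the last assertion of the lemma.

Since $|r|\le4\sqrt N$, the number
\begin{equation}\label{eq:bil}
q(u+it,v+js)=q-jx-ix'+ijr
\end{equation}
is positive for $2\le i,j\le2J$. For $(u',v')$ it is therefore at least $q_0\ge q-p$. This gives $ijr\ge jx+ix'-p\ge\max(jx,ix')$. So $r>0$ and $x,x'\le2Jr$. By \eqref{eq:nu}, $r\ge\nu$. Finally $qr-xx'=\pm N$, and $xx'\le16J^2\sqrt Nr<qr/2$. Hence the sign is positive and $r\le2N/q\le2J^{-4}\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The lower bound is Theorem \ref{thm:lower}(a), and is trivial if $\nu=N$. For the upper bounds, apply Lemma \ref{lem:descent} to a bad edge of modulus $q_0$. It gives $q_0\le N/r+4J^2r$.

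By $(*)$ choose $i\in[2,2J]$ with $u+it\in\CU$, and then $j\in[2,2J]$ such that $q'=q(u+it,v+js)$ is rough. This edge is bad. By \eqref{eq:bil}, $q'\le q_0+4J^2r<\min(2q_0,N)$. Lemma \ref{lem:rough} now forces $q'>Q$, and so
\begin{equation}\label{eq:final}
Q<N/r+8J^2r .
\end{equation}
The right-hand side decreases in $r$ for $r\le2J^{-4}\sqrt N$. The existence of a bad edge therefore implies $\nu\le\sqrt N$ and $Q<N/\nu+8J^2\nu$. In other words, the conditions $\FE q$ imply modularity as soon as
$$
Q\ge\max\bigl(16J^8\sqrt N,\ N/\nu+8J^2\min(\nu,\sqrt N)\bigr).
$$
Since $J$ is a fixed power of $\log N$, both upper bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Here $\nu=p$. Write the asserted value as $q_*=N/p+np$ with $n\in\{1,2\}$. It is coprime to $N$ and not $2$ modulo $4$, and it is odd if $n=2$. Theorem \ref{thm:lower}(b) gives $Q(N)\ge q_*$. For the converse take $Q=q_*$, and suppose that there is a bad edge. As $p\le N^{1/4}$, we have
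\begin{equation}\label{eq:p}
N/r+8J^2r<N/p\qquad\text{for }p<r\le2J^{-4}\sqrt N .
\end{equation}
By \eqref{eq:final}, a bad edge $(u,v)$ of modulus $q_0$ has $r=p$ in Lemma \ref{lem:descent}.

Since $s\notin\CV$, some prime divides all values of $q(\cdot,s)$. This prime divides $r$, so it is $p$. The same holds for $t$. Hence $x=pm$ and $x'=pm'$ with $1\le m,m'\le2J$, and \eqref{eq:bil} becomes
$$
q(u+it,v+js)=N/p+p(m-i)(m'-j).
$$
In particular $q_0\ge N/p+p$. Put $u_1=u+(m-1)t$ and $v_1=v+(m'-n)s$. Then $q(u_1,v_1)=q_*$, so $u_1$ and $v_1$ are vertices. By $(*)$ there is a vertex $v+js$ with $m'<j\le m'+2J$. It is joined to $u$ and to $u_1$ by edges of modulus less than $N/p$, so $F_u=F_{u_1}$. Likewise $F_v=F_{v_1}$. Thus there is a bad edge of modulus $q_*$.

We have $q_*\le\min(q_0+p,1.1q_0)$, so Lemma \ref{lem:descent} applies to every bad edge $(u_0,(a,q_*))$. It gives $q_*\le N/r+4J^2r$, and hence $r=p$ by \eqref{eq:p}. As before $x=pm$ and $x'=pm'$, and now $mm'=n$. The second coordinate of $s$ is $-x$, and $\det(s,(a,q_*))=\pm1$. Hence $apm\equiv\pm1\pmod{q_*}$.

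So, for every $w$, the function $h^F_{q_*,w}$ is supported on the classes $a$ for which the inverse of $ap$ lies in $\{\pm1,\pm n\}$. For $m_1,m_2$ in this set,
$$
\sum_{\psi\text{ primitive}}\psi(m_1)\overline\psi(m_2)=\sum_{d\mid(q_*,m_1-m_2)}\mu(q_*/d)\varphi(d).
$$
This is at most $4$ in absolute value if $m_1\ne m_2$. If $m_1=m_2$, it is the number of primitive characters modulo $q_*$, which tends to infinity with $N$. The matrix of these sums is therefore invertible, and no non-zero imprimitive function has such a support. By $\FE{q_*}$ all edges of modulus $q_*$ are good, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBB} S. Bettin, J. W. Bober, A. R. Booker, B. Conrey, M. Lee, G. Molteni, T. Oliver, D. J. Platt and R. S. Steiner, \emph{A conjectural extension of Hecke's converse theorem}, Ramanujan J. 47 (2018), 659--684.
\bibitem{BLZ} A. R. Booker, M. Lee and N. Zubrilina, \emph{Towards a twistless converse theorem}, arXiv:2611.07921.
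\bibitem{DPZ} A. Diaconu, A. Perelli and A. Zaharescu, \emph{A note on $\mathrm{GL}_2$ converse theorems}, C. R. Math. Acad. Sci. Paris 334 (2002), 621--624.
\bibitem{DKLT} N. M. Doan, S.-h. Kim, M. L. Lang and S. P. Tan, \emph{Optimal independent generating system for the congruence subgroups $\Gamma_0(p)$ and $\Gamma_0(p^2)$}, arXiv:2209.13937.
\bibitem{Garland} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973), 375--423.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.
\bibitem{Hecke} E. Hecke, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung}, Math. Ann. 112 (1936), 664--699.
\bibitem{Jutila} M. Jutila, \emph{A variant of the circle method}, in: Sieve Methods, Exponential Sums, and their Applications in Number Theory, London Math. Soc. Lecture Note Ser. 237, 1997, 245--254.
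\bibitem{Khoai} H. H. Khoai, \emph{Sur les s\'eries $L$ associ\'ees aux formes modulaires}, Bull. Soc. Math. France 120 (1992), 1--13.
\bibitem{Miyake} T. Miyake, \emph{Modular Forms}, Springer, 1989.
\bibitem{Rademacher} H. Rademacher, \emph{\"Uber die Erzeugenden von Kongruenzuntergruppen der Modulgruppe}, Abh. Math. Sem. Univ. Hamburg 7 (1929), 134--148.
\bibitem{Steiner} R. S. Steiner, \emph{Near counterexamples to Weil's converse theorem}, arXiv:1606.06923.
\bibitem{Steiner2} R. S. Steiner, \emph{Small diameters and generators for arithmetic lattices in $\mathrm{SL}_2(\mathbb R)$ and certain Ramanujan graphs}, arXiv:2207.12684.
\bibitem{Weil} A. Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. 168 (1967), 149--156.
\bibitem{Widom} H. Widom, \emph{$\mathcal H_p$ sections of vector bundles over Riemann surfaces}, Ann. of Math. 94 (1971), 304--324.
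\end{thebibliography}

\end{document}
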